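# Cyclic sieving for rowmotion on staircases and chains of V's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Hopkins's cyclic sieving conjectures for piecewise-linear rowmotion, at every height, for staircases, for the other root posets of coincidental type, and for the posets $V\times[n]$. We also prove the Hopkins–Rubey conjecture on promotion of Kreweras words. The starting point is the method of Dilks, Pechenik and Striker: sweep the toggles in a different direction, and find a structure that the resulting promotion rotates.

## 1. Introduction

Let $\mathrm{PP}^m(P)$ be the set of order-preserving maps $f:P\to\{0,\dots,m\}$ on a finite poset $P$. The *toggle* at $p$ replaces $f(p)$ by
$$\min_{u\gtrdot p}f(u)+\max_{u\lessdot p}f(u)-f(p),$$
where an empty minimum is $m$ and an empty maximum is $0$. *Rowmotion*, Row, applies all toggles from top to bottom.

We say that a permutation $g$ *sieves with order $k$ and polynomial $F$* if $g^k=1$ and each $g^j$ has exactly $F(e^{2\pi ij/k})$ fixed points. This is the cyclic sieving phenomenon of Reiner, Stanton and White.

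Hopkins [H] conjectured that rowmotion sieves, with an explicit product formula, for three classes of posets: minuscule posets, root posets of coincidental type, and the chains of V's $V\times[n]$. Here $V$ has one minimal and two maximal elements.

### Previous results

The following cases were known; see the account in [HKP, §1].

- Height $m=1$ for root posets (Armstrong–Stump–Thomas) and for minuscule posets (Rush–Shi).
- All heights for rectangles (Rhoades [Rh]), and hence for trapezoids, including the type $B$ root posets (Johnson–Liu [JL]).
- Height $m=2$ for staircases (Hopkins–Kim–Pfannerer [HKP]). They obtain larger heights only conditionally, from a conjectural "electrical canonical basis".
- Height $m=2$ for minuscule posets, uniformly (Rush [Ru]). Rush also reports that the minuscule case has been confirmed at all heights by GPT 5.6 Sol under his guidance.

For $V\times[n]$, the orders of promotion and rowmotion were found by Hopkins–Rubey [HR] and Adenbaum [A]. The sieving statements remained conjectural.

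### New results

Let $\delta_{n-1}$ be the staircase $(n-1,\dots,1)$, which is dual to the root poset of type $A_{n-1}$. Throughout, $m\ge1$.

**Theorem 1.** For $n\ge 2$, rowmotion on $\mathrm{PP}^m(\delta_{n-1})$ sieves with order $2n$ and polynomial
$$\Sigma(q)=\prod_{1\le i\le j\le n-1}\frac{1-q^{2m+i+j}}{1-q^{i+j}}=\prod_{j=0}^{m-1}\prod_{i=2}^{n}\frac{1-q^{n+i+2j}}{1-q^{i+2j}}.$$

This was also conjectured in [PPSS, Conjecture 4.23].

Let $E_n$ be the multiset $\{2,3,\dots,2n+1\}\cup\{4,6,\dots,2n+2\}$. Equivalently, it is the union of the triples $\{2i,2i+1,2i+2\}$ for $1\le i\le n$.

**Theorem 2.** The product
$$\Omega(q)=\prod_{e\in E_n}\frac{1-q^{2m+e}}{1-q^{e}}$$
lies in $\mathbb N[q]$. Rowmotion on $\mathrm{PP}^m(V\times[n])$ sieves with order $2(n+2)$ and polynomial $\Omega$.

A *Kreweras word* has $n$ each of the letters A, B, C, and every prefix has at least as many A's as B's and at least as many A's as C's. These words are the linear extensions of $V\times[n]$. Their promotion is defined as follows. Find the first letter at which one of the two inequalities becomes an equality, replace it by A, append the replaced letter to the word, and delete the initial A.

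**Theorem 3** (conjectured in [HR]; see [H, Conjecture 4.10]). The quotient
$$\Phi(q)=\prod_{j=1}^{3n}(1-q^{2j})\Big/\prod_{e\in E_n}(1-q^e)$$
lies in $\mathbb N[q]$. Promotion of Kreweras words of length $3n$ sieves with order $6n$ and polynomial $\Phi$.

**Theorem 4.** Let $W$ have type $A_n$, $B_n$, $I_2(h)$ or $H_3$, with degrees $d_i$ and Coxeter number $h$. Rowmotion at height $m$ on its root poset sieves with order $2h$ and polynomial
$$\mathrm{Cat}(W,m;q)=\prod_{j=0}^{m-1}\prod_i\frac{1-q^{h+d_i+2j}}{1-q^{d_i+2j}}.$$

This settles both non-minuscule classes. We do not address the broader meta-conjecture [HKP, Conjecture 1.1] for posets outside Hopkins's list.

## 2. Preliminaries

The first lemma is the hyperplane argument of [DPS, Theorem 3.26], which extends work of Striker and Williams.

**Lemma 5.** Let $P$ be connected and graded, and let $\ell:P\to\mathbb Z$ change by $\pm1$ along every cover. Let $T_j$ be the product of the toggles on $\ell^{-1}(j)$. Then the product of the $T_j$, in any order, is conjugate to Row.

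*Proof.* The $T_j$ are involutions, and they commute unless their indices are adjacent. So all orders give conjugate products, as for Coxeter elements. One order gives *gyration*, which toggles one side of the bipartite Hasse diagram and then the other. Up to conjugacy, gyration does not depend on $\ell$. Taking $\ell$ to be the rank gives Row. ∎

Following [DPS], we then look for a *resonance*, that is, an equivariant map to a set on which the action is a rotation. The objects rotated will be tensor factors in §3, webs in §§4–5, and gap vectors in §8.

By Galois conjugation, to prove sieving of order $k$ it suffices to treat $g^d$ for $k=rd$, at $\zeta=e^{2\pi i/r}$. We use the following standard rule.

> **(R)** The value of $\prod(1-q^{a_i})/\prod(1-q^{b_i})$ at $\zeta$ is $0$ if $r$ divides more of the $a_i$ than of the $b_i$. If the two multisets agree modulo $r$, the value is $\prod_{r\mid a_i}a_i\big/\prod_{r\mid b_i}b_i$.

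We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

## 3. Proof of Theorem 1

The level curves of an element of $\mathrm{PP}^m(\delta_{n-1})$ form a fan of $m$ nested Dyck paths of length $2n$. Let $S$ be the spin representation of $\mathrm{Spin}(2m+1)$. We use two known facts.

1. Fans are the highest weight elements of weight zero in the crystal of $S^{\otimes 2n}$. Toggling the diagonals of $\delta_{n-1}$ in order is crystal promotion ([PPSS]; [HKP, §§2–3]).
2. The invariant space of $S^{\otimes2n}$ has a basis, indexed by these elements, on which cyclic rotation of the tensor factors acts as promotion up to a global sign ([W, Theorem 6.7]; [FK]).

Let $2n=rd$. By Lemma 5, the number of fixed points of $\mathrm{Row}^d$ is the absolute value of the trace of the $d$th power of rotation on the invariant space.

### The trace

This power of rotation has $d$ cycles of length $r$. Its trace is therefore the multiplicity of the trivial character in
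$$\chi_S(g^r)^d=\prod_{j=1}^m(x_j^{r/2}+x_j^{-r/2})^d.$$
Write $x^{-n}(x^r+1)^d=\sum c_kx^k$. Multiply by the Weyl denominator and extract the coefficient of $x^\rho$. This gives
$$\#\mathrm{Fix}(\mathrm{Row}^d)=\big|\det(c_{a-b}-c_{a+b})\big|,\qquad a,b\in\{\tfrac12,\tfrac32,\dots,m-\tfrac12\}.\tag{1}$$

### The product as a determinant

Put
$$\Delta(u_1,\dots,u_k)=\det(u_j^i-u_j^{-i})=\pm\prod_j(u_j-u_j^{-1})\prod_{i<j}(u_i+u_i^{-1}-u_j-u_j^{-1})$$
and $\theta(x)=\prod_{l=1}^{n-1}(x+x^{-1}-q^l-q^{-l})$. Then
$$\Delta(x_1,\dots,x_m,q,\dots,q^{n-1})=\pm\Delta(x_1,\dots,x_m)\,\Delta(q,\dots,q^{n-1})\prod_j\theta(x_j).$$
Extracting the coefficient of $x_1x_2^2\cdots x_m^m$ gives
$$\det\big([x^j]\,(x^i-x^{-i})\theta(x)\big)_{i,j=1}^m=\pm\frac{\Delta(q^{m+1},\dots,q^{m+n-1})}{\Delta(q,\dots,q^{n-1})}.$$
The right side is $\pm\Sigma(q)$ times a power of $q$.

Let CT denote the constant term. Up to sign, the left side is the determinant of the bilinear form
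$$\langle U,U'\rangle=\tfrac12\,\mathrm{CT}\big[UU'(x-x^{-1})^2\theta(x)\big]$$
on polynomials in $x+x^{-1}$ of degree less than $m$. We may compute this determinant using any two monic bases of degrees $0,\dots,m-1$.

Set $q=\zeta$ and $\kappa=\zeta^n=(-1)^d$. Let $\psi=x^{-n}(x^r-1)^d=\sum\psi_kx^k$. Since $\prod_{l=1-n}^{n}(x-\zeta^l)=(x^r-1)^d$, we have
$$(x-x^{-1})^2\theta=(x^{1/2}+x^{-1/2})(x^{1/2}+\kappa x^{-1/2})\,\psi.$$
Use the bases
$$\frac{x^a+x^{-a}}{x^{1/2}+x^{-1/2}}\qquad\text{and}\qquad\frac{x^b+\kappa x^{-b}}{x^{1/2}+\kappa x^{-1/2}}.$$
As $\psi_{-k}=\kappa\psi_k$, we obtain
$$|\Sigma(\zeta)|=\big|\det(\psi_{a-b}+\kappa\psi_{a+b})\big|.\tag{2}$$

### Comparing the determinants

Both $c_k$ and $\psi_k$ vanish unless $r\mid n-k$, and then $\psi_k=(-1)^{(n-k)/r}c_k$. It follows that
$$\psi_{a-b}+\kappa\psi_{a+b}=\varepsilon_a\varepsilon'_b\,(c_{a-b}-c_{a+b})$$
with these signs:

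| case | $\varepsilon_a$ | $\varepsilon'_b$ |
|---|---|---|
| $r$ odd | $(-1)^{n-a+1/2}$ | $(-1)^{b-1/2}$ |
| $r$ even, $d$ even | $\operatorname{sgn}\sin\frac{\pi(a-n)}r$ | $\operatorname{sgn}\sin\frac{\pi b}r$ |
| $r$ even, $d$ odd | $\operatorname{sgn}\cos\frac{\pi(a-n)}r$ | $\operatorname{sgn}\cos\frac{\pi b}r$ |

To check the last two rows, substitute $a-n=\pm b-jr$. The sines and cosines are nonzero because $a,b\notin\mathbb Z$. Hence (1) and (2) are equal.

### The sign

It remains to show that $\Sigma(\zeta)\ge0$. If $r\mid 2m$ or $r\mid n$, apply (R) to the first or second product in Theorem 1, respectively.

Otherwise $r=2s$ and $n=sd$, with $d$ odd and $s\nmid m$. In the second product, the factor indexed by $j$ vanishes to order
$$\#\{\text{odd multiples of }s\}-\#\{\text{even multiples of }s\},$$
both counted in $[2j+2,2j+n]$. This difference equals $\operatorname{sgn}\sin(\pi(2j+1)/s)$.

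These signs have period $s$ in $j$ and sum to zero over a period. Within a period, the positive ones come first. Since $s\nmid m$, their sum over $0\le j<m$ is positive. So $\Sigma(\zeta)=0$. ∎

## 4. Chains of V's: words and webs

### Block words

A *block* is a finite multiset of letters A, B, C. For a sequence of $N\ge3$ blocks, let $A_j,B_j,C_j$ count the letters in the first $j$ blocks. Let $\mathcal K(N,m)$ be the set of sequences with $A_N=B_N=C_N=m$ and
$$x_j:=A_{j-1}-B_j\ge0,\qquad y_j:=A_{j-1}-C_j\ge0\qquad(1\le j\le N).$$

The numbers $m-A_i$, $m-B_{i+1}$, $m-C_{i+1}$, for $i=N-2,\dots,1$, identify $\mathcal K(N,m)$ with $\mathrm{PP}^m(V\times[N-2])$. The subscript is a function $\ell$ as in Lemma 5. So Row is conjugate to the map Pro defined, for $1\le j<N$, by
$$A'_j=A_{j+1}+\max(A'_{j-1},B_{j+1},C_{j+1})-A_j,$$
$$B'_j=B'_{j-1}+\min(B_{j+1},A'_{j-1})-B_j,$$
and likewise for $C'_j$.

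Put $k_j=A_j-A'_{j-1}$. These equations say that $k_1=A_1$ and $k_{j+1}=\min(k_j,x_{j+1},y_{j+1})$, and that
$$B'_j-B'_{j-1}=B_{j+1}-B_j-(k_j-x_{j+1})^+.$$
This gives the following description of Pro.

> **(P)** For each $t=0,\dots,A_1-1$, take the first $j\ge2$ with $\min(x_j,y_j)\le t$ in the original word. Add an A to block $j$. Remove a B from it if $x_j\le t$, and remove a C if $y_j\le t$. Finally, delete the first block and append the removed letters as the last block.

When $N=3m$ and every block is a single letter, this is promotion of Kreweras words.

### Twisted words

Let $r\ge3$ be odd and $N=rM$. A *twisted word* is a bi-infinite sequence of blocks in which block $j+M$ is block $j$ with B and C exchanged. If $M$ consecutive blocks contain $\alpha$ A's and $\beta$ other letters, we require
$$r(\alpha+\beta)=3m,\qquad 2\alpha-\beta\in\begin{cases}\{0\},&r\ge5,\\ \{0,\pm1\},&r=3.\end{cases}\tag{3}$$
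There is no ballot condition, so twisted words are easy to count. The main step is the following.

**Proposition 6.** The number of fixed points of $\mathrm{Pro}^{2M}$ on $\mathcal K(N,m)$ equals the number of twisted words. The same holds if both sides are restricted to words in which every block is a single letter.

### Diagrams

The next construction is that of [HR], with Adenbaum's treatment of double arcs [A], extended to twisted words.

Place an element of $\mathcal K(N,m)$, or a twisted word, along the boundary of the upper half-plane. In each block, put the *closers* B and C before the A's. Match A's with B's as parentheses by blue semicircles, and A's with C's by red semicircles.

Everything is matched unless $2\alpha-\beta=\pm1$. In that case exactly one letter per $2M$ blocks is unmatched in blue, and its translate by $M$ blocks is unmatched in red. Join these letters to $\infty$ by vertical *rays*. The rays alternate in colour.

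Order the closers in each block so that their partners occur in decreasing order, with an unmatched closer last. If a B and a C in one block have the same partner, merge them into one letter D, and merge their arcs into a *chord*. Nothing crosses a chord. Call the resulting word the *spread form*. Orient all strands away from A's and towards closers.

### Webs

We turn the diagram into a graph.

- Replace each crossing by an edge, with a white end joining the two incoming strands and a black end joining the two outgoing ones.
- At each A not on a chord, join its two strands at a black vertex, and attach that vertex to the boundary by an edge.

Call these new edges *double* and the other non-chord edges *single*. Boundary vertices are white, so single edges run from black to white.

For a finite word, regard the half-plane as a disc, and let $o$ be a point of the face containing $\infty$. For a twisted word, take the quotient by translation through $N$ blocks and add the point $o=\infty$. If there are rays, then $r=3$ and $o$ is a trivalent vertex.

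A *web* is a graph in a disc, up to isotopy, in which every component meets the boundary. Each component is either a chord, or is bipartite with white univalent boundary vertices and trivalent interior vertices. A *blocked web* is a web whose boundary circle is cut into $N$ labelled intervals, such that:

- **(W1)** Every interior face has $2l$ sides, with $l\ge3$ odd.
- **(W2)** No two consecutive boundary points in one interval have a common neighbour or are joined by a chord.
- **(W3)** The number of boundary points plus the number of chords is $3m$.

**Lemma 7.** The construction produces a blocked web. Conversely, consider a word in A, B, C, D, divided into blocks, in which every D ends a chord and every block has at most one ray. If its web satisfies (W2), then the word is in spread form.

*Proof.* Condition (W3) counts letters.

An interior face not containing $o$ comes from a polygon of the diagram, possibly with a corner at $\infty$. Its sides alternate in colour, so their number $s$ is even, and $s\ge4$. Its boundary consists of two directed paths. Each of the $s-2$ corners inside these paths contributes a double edge. So the face has $2(s-1)$ sides, as (W1) requires.

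An interior face containing $o$ is bounded by a directed chain of arcs of alternating colours. The twist forces an odd number $t$ of arcs per $M$ blocks. So this face has $2rt$ sides.

For (W2), consider consecutive points in one block. They have a common neighbour or chord in exactly two situations:

- an A is followed by a closer;
- they are two closers whose partners $u,v$, in this order, satisfy $u\le v$.

In the second situation the two strands meet. No strand enters the triangle they cut off, since it would have to leave through the side of its own colour. Passing to the quotient creates no new instance, because the face cut off is not rotation-invariant and so does not contain $o$. Excluding these two situations is precisely the definition of spread form. ∎

Exchanging B and C on one non-chord component gives another word with the same web. Call this operation *recolouring*.

**Lemma 8.** Pro rotates the blocked web by one interval, and it commutes with recolouring of corresponding components. The map $\mathrm{Pro}^N$ exchanges B and C.

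*Proof.* Hopkins and Rubey prove that promotion of a Kreweras word rotates its web by one point, and that a full round of promotions exchanges B and C [HR, Theorems 1.2 and 1.3].

Define a *step* on spread forms as follows. Replace the nearer partner of the first letter by A, append the replaced letter, and delete the first letter. This changes letters only in the component of the first point. That component is either a chord or the web of a Kreweras word, which the step promotes. So a step rotates the whole web by one point, and it commutes with recolouring.

Perform $A_1$ steps, collecting the appended letters in a new last block. Rotation preserves (W2), so by Lemma 7 every intermediate word is in spread form.

Each step therefore finds the first block $j\ge2$ with $\min(x_j,y_j)=0$. It adds an A there and removes a B, a C, or both, according to which of $x_j,y_j$ vanish. For $2\le i\le j$, this replaces $x_i,y_i$ by $(x_i-1)^+,(y_i-1)^+$. So successive steps carry out the operations $t=0,1,\dots$ of (P).

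Finally, in $\mathrm{Pro}^N$ every component undergoes a full round of steps. ∎

## 5. Viewing a web from an interior point

Hopkins and Rubey recover a word from a web by viewing the web from a boundary face. We need to view it from its centre of symmetry. The proof uses the nonpositive curvature of the dual of a web, as in [FKK], and a matching modelled on those of Muller and Speyer [MS].

**Lemma 9.** Let a web satisfy (W1), and let $o$ be an interior vertex or a point of a face. Lift the web to the universal cover of the disc minus $o$. There is exactly one choice of double edges in the web that makes this lift the web of a diagram of a word, with any rays alternating in colour.

Let $K$ be a non-chord component. If $o$ is a vertex of $K$ or lies in an interior face of $K$, then the lift of $K$ has two colourings, exchanged by the deck translation. Otherwise the lift consists of disjoint copies of $K$, each with two colourings.

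*Proof.* Chords involve no choice, and different components are disjoint. So it suffices to treat one component $K$.

Let $X$ be the dual triangulated disc. Its vertices are the faces of $K$. Place $o$ at a vertex of $X$ or at the centre of a triangle, as appropriate. Direct each edge of $X$ from the left to the right of the corresponding black-to-white edge of $K$. Every triangle is then a directed cycle.

Given a choice of double edges, assign weight $1$ to single edges and $-2$ to double edges. In a diagram every triangle has total weight $0$, except that a triangle centred at $o$ has weight $3$.

*Uniqueness.* Let $F_0$ be $o$, or a corner of the triangle centred at $o$. In a diagram, every face can be reached from $F_0$ along directed single edges of $X$: go around $o$ if necessary, and then vertically down.

The weights of two valid choices differ by the gradient of a function $\eta$ on the vertices of $X$. This function weakly increases along the single edges of one choice and weakly decreases along those of the other. So $\eta\ge\eta(F_0)$ and $\eta\le\eta(F_0)$, and the two choices agree.

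*Construction.* Make every triangle equilateral. Interior vertices have degree at least $6$, so $X$ is CAT(0) [BH, II.5].

The segments joining the midpoints of the sides of each triangle continue straight across edges, forming *lines*. Lines are geodesics from boundary to boundary. Hence two lines meet at most once, and each side of a line is convex.

Declare an edge $F\to F'$ double if both lines through its midpoint separate $F$ from $o$.

*Triangles.* Consider a triangle $F_1\to F_2\to F_3\to F_1$. Let $L_i$ be the line cutting off the corner $F_i$, and let $H_i$ be its closed side containing $F_i$. By convexity, the complement of $H_1\cup H_2\cup H_3$ is the open middle triangle. Moreover,
$$H_1\cap H_2\cap H_3=\varnothing.\tag{4}$$
Indeed, $H_1$ and $H_2$ meet $L_3$ in disjoint end pieces, so the convex set $H_1\cap H_2$ misses $L_3$. That set contains the midpoint of $F_1F_2$, which lies outside $H_3$.

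The edge $F_i\to F_{i+1}$ is double exactly when $o\in H_{i+1}\setminus H_i$. So the triangle has exactly one double edge, unless it is centred at $o$, when it has none.

*Vertices.* Let $F\ne o$ be a vertex of $X$, with incident triangles $T_1,T_2,\dots$ in order. Let $U_i$ be the far side of the line cutting off $F$ in $T_i$. Put $s_i=1$ if $o\in U_i$, and $s_i=0$ otherwise.

The geodesic from $F$ to $o$ crosses one of these lines, so some $s_i=1$. The edge of $T_i$ directed into $F$ is then single. Thus:
$$\text{every vertex }F\ne o\text{ has an incoming single edge.}\tag{5}$$

Now suppose $F$ is interior, of degree $2l$. The point $p_i$ of $U_i$ nearest to $F$ lies on the bisector of $T_i$. If $o\in U_i$, then $\angle_{p_i}(F,o)\ge\pi/2$ by [BH, II.2.4], and so $\angle_F(p_i,o)<\pi/2$.

The bisectors are $\pi/3$ apart, so the indices with $s_i=1$ lie among three consecutive ones. By (4), $U_{i-1}\cap U_{i+1}\subseteq U_i$. These indices therefore form a single interval.

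The edge between $T_i$ and $T_{i+1}$ is double when it is outgoing and $s_i=s_{i+1}=1$, or incoming and $s_i=s_{i+1}=0$. So the number of double edges at $F$ is
$$l-\sum s_i+\sum s_is_{i+1}=l-1.$$
If instead $F=o$ is interior, all $s_i$ vanish and the number is $l$.

*Colouring.* Contract the double edges of $K$. Apart from $o$, this leaves interior vertices of degree $4$, which we regard as crossings, and boundary vertices of degree $2$ or $1$, which we regard as A's or closers.

Require colours to alternate around each vertex. Every interior face not containing $o$ now has $l+1$ sides. This number is even and at least $4$, so the face causes no conflict. If $o$ is a vertex or lies in an interior face, going around $o$ exchanges the colours, because $3$ and $l$ are odd. This gives the stated colourings of the lift.

*Shape of the strands.* In the lift, strands of one colour are simple and pairwise disjoint. Two strands of opposite colours cannot meet twice, where a common endpoint at an A or at $\infty$ counts as a meeting. Otherwise an innermost bigon would be a face with two sides. In particular, there is no closed strand.

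Nor is there a strand covering a loop around $o$. If there are rays, such a strand would cross a ray of its own colour. If there are none, any strand crossing it would cross it twice. So every strand is a ray or an arc from an A to a closer.

Beneath an arc, the edge weights are the gradient of a function on faces. Take a face beneath the arc where this function is least. Its incoming single edge, given by (5), must cross the arc. So the region beneath the arc is on its right, and the arc runs from left to right.

The strands of each colour therefore form the parenthesis matching of the boundary word. The order of the crossings along each strand is forced, since the strands crossing it are disjoint. Hence the lift is the diagram of that word. ∎

**Proof of Proposition 6.** As $r$ is odd, rotations by $M$ and by $2M$ intervals generate the same group. Both fixed points and twisted words give blocked webs invariant under this group. Fix such a web, and let $k$ be the number of orbits of its non-chord components. We show that it arises from exactly $2^k$ words of each kind.

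First place $o$ in the face between intervals $N$ and $1$. By Lemmas 7 and 9, the words of $\mathcal K(N,m)$ with this web form a nonempty affine space over $\mathbb F_2$, whose translations are the recolourings.

By Lemma 8, $\mathrm{Pro}^{2M}$ acts affinely on this space, and its linear part permutes the components. Its order divides the odd number $r$, so averaging over an orbit gives a fixed point. Hence it has $2^k$ fixed points.

Next draw the web symmetrically, and place $o$ at the centre. Since $r$ is odd, $o$ lies in a face, or $r=3$ and $o$ is a vertex. This is the only invariant face or vertex, so every twisted word with this web uses this $o$.

The double edges of Lemma 9 are rotation-invariant, by uniqueness. By Lemma 7, the twisted words with this web correspond to the colourings that are reversed by translation through $M$ blocks. Condition (3) follows from (W3) and the number of rays.

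Each orbit of components that lift to disjoint copies contributes two such colourings. A component having $o$ as a vertex or in an interior face also contributes two. Indeed, translation through $rM$ blocks reverses its colours, so translation through $M$ blocks does too. The total is $2^k$.

Finally, on either side, every block is a single letter exactly when the web has no chords and has one point in each interval. ∎

## 6. The sieving identities in Theorems 2 and 3

Periodicity follows from Lemma 8. At $q=1$, the identities are the enumerations of Kreweras and Kreweras–Niederhausen [KN]. So assume $r>1$.

### Theorem 2, $r$ even

Put $N=n+2$ and $d=2N/r$. Then $d\mid N$, so by Lemma 8 every fixed point of $\mathrm{Pro}^d$ has $B_j=C_j$ for all $j$. Such words form $\mathrm{PP}^m([2]\times[n])$, compatibly with the toggles.

By Rhoades's theorem [Rh], promotion on this set sieves with order $N$ and polynomial
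$$R(t)=\prod_{i=1}^n\frac{(1-t^{m+i})(1-t^{m+i+1})}{(1-t^i)(1-t^{i+1})}=t^{-m}(h_m^2-h_{m-1}h_{m+1}).$$
Here $h_j$ is the complete symmetric function in $1,t,\dots,t^{N-1}$. So there are $R(\zeta^2)$ fixed points. On the other hand,
$$\Omega(\zeta)=R(\zeta^2)\prod_{i=1}^n\frac{1-\zeta^{2m+2i+1}}{1-\zeta^{2i+1}}=R(\zeta^2)\,\frac{(1-\zeta)(1-\zeta^{-1})}{(1-\zeta^{2m+1})(1-\zeta^{2m-1})}.$$
The last fraction is $1$ if $r\mid2m$ or $r=4$. In all other cases $R(\zeta^2)=0$, because $h_j$ vanishes at $t=\zeta^2$ unless $r\mid 2j$.

### Theorem 2, $r$ odd

Write $N=rM$. By Proposition 6, the number of fixed points is
$$\binom{\alpha+M-1}{\alpha}\binom{\beta+2M-1}{\beta}\tag{6}$$
if (3) has a solution $(\alpha,\beta)$, and $0$ otherwise.

Adjoining $0,0,\pm1,\pm2$ to $E_n$ makes it equidistributed modulo $r$. If $r\ge5$ and $r\nmid m$, then (R) gives $\Omega(\zeta)=0$, and (3) has no solution.

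In the remaining cases $E_n+2m$ and $E_n$ agree modulo $r$. With $(x)_j$ denoting the rising factorial, (R) gives:

| case | $(\alpha,\beta)$ | $(M-1)!\,(2M-1)!\,\Omega(\zeta)$ |
|---|---|---|
| $m=rk$ | $(k,2k)$ | $(k+1)_{M-1}(2k+1)_{2M-1}$ |
| $r=3,\ m=3k+1$ | $(k,2k+1)$ | $2(k+1)_{M}(2k+2)_{2M-2}$ |
| $r=3,\ m=3k+2$ | $(k+1,2k+1)$ | $(k+2)_{M-1}(2k+2)_{2M-1}$ |

Each row agrees with (6).

### Theorem 3

Let $6n=rd$. Suppose first that $r=2s$ is even. Then $d\mid3n$, and there are no fixed points because $\mathrm{Pro}^{3n}$ exchanges B and C. At $\zeta$, the numerator of $\Phi$ has $3n/s$ vanishing factors and the denominator has at most $2n/s$. So $\Phi(\zeta)=0$.

Now let $r$ be odd and $3n=rM$. If $r\mid n$ or $r=3$, then (3), with $m=n$, has the solution
$$\alpha=\lfloor(n+1)/r\rfloor,\qquad\beta=\lfloor(2n+1)/r\rfloor.$$
Proposition 6 gives $2^\beta\binom M\alpha$ fixed points. Both multisets of exponents in $\Phi$ are equidistributed modulo $r$. So (R) gives $\Phi(\zeta)=2^MM!/(2^\alpha\alpha!\,\beta!)$, which is the same number.

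Otherwise $r\ge9$ and $n\equiv\pm r/3\pmod r$. Then (3) has no solution. The numerator of $\Phi$ has $M$ vanishing factors and the denominator has $M-1$, so $\Phi(\zeta)=0$. ∎

## 7. Positivity of $\Omega$ and $\Phi$

We use a standard criterion from the theory of weighted complete intersections.

**Lemma 10.** Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be positive integers. Suppose that every additive monoid generated by some of the $b_i$ contains at least as many $a_i$ as $b_i$, counted with multiplicity. Then $\prod(1-q^{a_i})/\prod(1-q^{b_i})\in\mathbb N[q]$.

*Proof.* Give $z_i$ degree $b_i$, and take generic forms of degrees $a_1,\dots,a_k$ in $\mathbb C[z_1,\dots,z_k]$. Consider the torus on which exactly the coordinates in $I\ne\varnothing$ are nonzero. At least $|I|$ of the forms restrict to general members of base-point-free linear systems on this torus. So the common zero set there is finite. It is also invariant under weighted scaling, so it is empty.

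The forms thus vanish simultaneously only at the origin, and so they form a regular sequence. The stated ratio is the Hilbert series of the finite-dimensional quotient ring. ∎

Let $S$ be a monoid generated by elements of $E_n$, so that $1\notin S$. Put $S'=\{s\in\mathbb N:2s\in S\}$, a monoid containing $S$. For any submonoid $T\subseteq\mathbb N$, write $T[a,b]=|T\cap[a,b]|$. Then
$$T[a+1,a+L]\ge T[1,L]\qquad(a,L\ge0).\tag{7}$$
To see this, let $b$ be the largest element of $T\cap[1,L]$, if there is one. The elements of $T\cap[1,L]$ are distinct modulo $b$. Each can be moved into the window by adding a multiple of $b$.

### The polynomial $\Omega$

**Claim.** Suppose $1\notin T$ and $a\ge b\ge2$. Then $T[a+1,a+b-1]\ge T[2,b]$, except that this may fail by one when $T\cap[0,a+b-1]$ consists of the multiples of a common divisor $g\ge2$ of $a$ and $b$.

If $b\notin T$, use (7). If $b\in T$, let $Q$ and $Q'$ be the sets of residues modulo $b$ of $T\cap[0,b-1]$ and $T\cap[0,a+b-1]$. Then
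$$|Q|=T[2,b],\qquad |Q'|=T[a,a+b-1],\qquad Q\subseteq Q+Q\subseteq Q'.$$
So a failure is by exactly one, and it forces $a\in T$ and $Q=Q'$. Then $Q$ is a subgroup, which proves the claim.

Since $\Omega$ is symmetric in $m$ and $n$, assume $m\ge n$. For Lemma 10 we need the sum of the two inequalities
$$S[2m+2,2m+2n+1]\ge S[2,2n+1],$$
$$S'[m+2,m+n+1]\ge S'[2,n+1].$$
The second is trivial if $1\in S'$. By the claim, each fails by at most one. We show that if one fails, the other is strict.

If the first fails, then $g\ge3$ is odd and divides $m+n+1$, but it divides neither $n$ nor $n+1$. The left side of the second inequality is at least $\lceil n/g\rceil$, and its right side is $\lfloor n/g\rfloor$.

If the second fails, then $m+1\in S'$, while $n,2n+1\notin S'$. So $2m+2\in S$, while $2n,2n+1\notin S$. Translating $S\cap[0,2n-1]$ by $2m+2$ shows that the first inequality is strict.

### The polynomial $\Phi$

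We need $S'[1,3n]\ge S[2,2n+1]+S'[2,n+1]$. This is clear if $1\in S'$. Otherwise $2\notin S$, and it suffices to prove
$$S'[2n+2,3n]+\mathbf 1_{2\in S'}\ge S'[2,n+1].$$

- Suppose $2n\in S'$. Translate $S'\cap[2,n]$ by $2n$. If $n+1\in S'$, one more unit is needed. It comes from the indicator if $2\in S'$, and from the element $2n+2$ otherwise.
- Suppose $2n\notin S'$ and $n+1\notin S'$. Then $n\notin S'$, and (7) applies.
- Suppose $2n\notin S'$ and $n+1\in S'$. Then $n-1,n\notin S'$. Translate $S'\cap[0,n-2]$ by $2n+2$.

This completes the proofs of Theorems 2 and 3. ∎

## 8. Proof of Theorem 4

Type $A$ is Theorem 1, since passing to the dual poset inverts rowmotion. Type $B$ follows from [Rh] and [JL]. For the other types we use the piecewise-linear form of the "w-tuple" of Grinberg and Roby [GR].

Let $P$ have ranks $1,\dots,h-1$. Adjoin a bottom element with value $0$ and a top element with value $m$. Let $w_k$ be the least increase of $f$ along a cover from rank $k$ to rank $k+1$. Let $\Lambda$ be $\mathbb Z^P$ modulo the functions constant on ranks.

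The map $f\mapsto([f],w)$ is a bijection from $\bigsqcup_{m\ge0}\mathrm{PP}^m(P)$ to $\Lambda\times\mathbb N^h$. Under it, $m=\mathcal E([f])+\sum w_k$ for a function $\mathcal E$ on $\Lambda$. Toggling rank $k$ acts on $\Lambda$ and exchanges $w_{k-1}$ with $w_k$. So gyration permutes the $w_k$ by an $h$-cycle. With $d=\gcd(k,h)$, we get
$$\sum_{m\ge0}\#\mathrm{Fix}(\mathrm{Row}^k)\,x^m=\frac{G_k(x)}{(1-x^{h/d})^d}.\tag{8}$$
Here $G_k$ is the sum of $x^{\mathcal E}$ over the points of $\Lambda$ fixed by the $k$th power of gyration.

### Type $I_2(h)$

The poset has two minimal elements below a chain. So $\Lambda=\mathbb Z$, gyration is negation, and $\mathcal E$ is the absolute value. Hence $G_k=(1+(-1)^kx)/(1-x)$. The $q$-binomial theorem gives
$$\sum_m\mathrm{Cat}(W,m;q)x^m=\frac{1+q^hx}{\prod_{i=0}^h(1-q^{2i}x)}.$$
At $q=e^{\pi ik/h}$ this equals (8).

### Type $H_3$

Here $h=10$. It is known that $\mathrm{Row}^{10}=1$ and that the formula holds at $q=1$ ([GR]; see [H, §§3 and 5]). It remains to treat $k=1,2,5$.

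The poset has elements $1,\dots,15$. Its covers are $12<13<14<15$ and
$$1,2<4;\quad 2,3<5;\quad 4,5<6;\quad 5<7;\quad 6,7<8;\quad 7<9;\quad 8<10;\quad 8,9<11;\quad 10,11<12.$$

With $t=q^2$, the polynomial is $\prod(1-t^{m+e})/(1-t^e)$, where $e$ runs over the multiset $\{1,\dots,9\}\cup\{3,\dots,7\}\cup\{5\}$. By (R), its values are as follows.

- For $k=1$, it is $1$ if $10\mid m$, and $0$ otherwise.
- For $k=5$, it is $0$ for odd $m$, and $(j+1)(j+2)^2(j+3)^2(j+4)/144$ for $m=2j$.
- For $k=2$, it is $(j+1)^3$, $(j+1)^2(j+2)$ or $(j+1)(j+2)^2$, according as $m-5j$ lies in $\{0\}$, $\{1,2\}$ or $\{3,4\}$.

By (8), we must therefore prove
$$G_1=1,\qquad G_2=\frac{1+x+2x^3+x^5+x^6}{(1-x)(1-x^5)},\qquad G_5=\frac{1+3x^2+x^4}{(1-x^2)^2}.\tag{9}$$

Use the coordinates
$$(a,b,u,v,y,z)=(f_1-f_2,\ f_2-f_3,\ f_4-f_5,\ f_6-f_7,\ f_8-f_9,\ f_{10}-f_{11}).$$
Toggling the odd ranks is the involution $\tau$ given by
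$$a+a'=u^+,\qquad b+b'=-u^-,\qquad v+v'=u^++y^+,\qquad z+z'=-y^-.$$
Toggling the even ranks is the involution $\tau'$ given by
$$u+u'=v^++a^+-b^-,\qquad y+y'=v^+-z^-.$$
Adding the increments along the chain $2<5<7<9<11<12$ when $w=0$ gives
$$\mathcal E=\max(a^-,b^+)+\max(b^-,a^+-u)+(u^+-v)^++(v^+-y)^++(y+z^-)^++z^+.$$

**Period 2.** The equations for $\tau$ force $u'=u$ and $y'=y$. Those for $\tau'$ then read
$$2u=v^++a^+-b^-,\qquad 2y=v^+-z^-,$$
and these also hold with $a,b,v,z$ primed.

If $u<0$, then $b,b'\le2u$, contradicting $b+b'=u$. So $u\ge0$, and similarly $y\ge0$. Hence $b'=-b$ and $z'=-z$.

Put $\lambda=a^+-a'^+$ and $\mu=\min(a^+,a'^+)\le u/2$. Subtracting and adding the primed and unprimed equations gives
$$b=z-\lambda,\qquad 4u=4y+2\mu+|z|+|\lambda|-|z-\lambda|.$$
If $y>0$, then $u=3y+|z|$. If $\mu>0$, then $u=|\lambda|+2\mu$. Each of these contradicts the last equation, so $y=\mu=0$.

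Thus $u=\frac12\min(|z|,|\lambda|)$ if $z\lambda>0$, and $u=0$ otherwise. Conversely, each $(z,\lambda)\in\mathbb Z^2$ for which this $u$ is an integer gives exactly one solution.

These pairs form six cones, freely generated by cyclically consecutive vectors among
$$(0,1),\ (2,2),\ (1,0),\ (0,-1),\ (-2,-2),\ (-1,0).$$
The function $\mathcal E$ is linear on each cone, with values $1,5,3,1,5,3$ on these vectors. Writing $t_j=x^j/(1-x^j)$, we get
$$G_2=1+2(t_1+t_3+t_5)+2(t_1t_3+t_1t_5+t_3t_5),$$
which simplifies to (9). Gyration negates $(z,\lambda)$, so $G_1=1$.

**Period 5.** The following is an orbit of gyration, applying $\tau'$ first:
$$u=(0,1,0,0,1),\qquad v=(1,0,0,0,1),\qquad y=(2,-1,0,0,-1),$$
$$a=-z=(0,1,-1,1,0),\qquad b=0.$$
This orbit and its shift by two never have opposite signs in the same entry. So all their nonnegative combinations are solutions.

We obtain five two-dimensional cones whose rays form a circle. Each cone is freely generated over $\mathbb N$, as one sees from $y$. On each, $\mathcal E$ is linear with value $2$ on both generators. Their contribution is $1+5t_2+5t_2^2$, which is the required $G_5$. It remains to exclude other solutions.

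Let $\sigma$ be the fifth power of gyration. By homogeneity and continuity, $\Gamma=\{1,\sigma,\tau,\sigma\tau\}$ is a Klein four-group acting piecewise linearly on the sphere of rays in $\mathbb R^6$. We use two classical theorems [B].

- Smith's theorem: the fixed set of each subgroup is a mod 2 homology manifold with the mod 2 homology of a sphere $S^{\nu-1}$.
- Borel's formula: $6+2\nu_\Gamma=\nu_\sigma+\nu_\tau+\nu_{\sigma\tau}$.

The fixed sets of $\tau$ and $\tau'$ are graphs over the coordinates they leave unchanged. Also, $\sigma\tau$ is conjugate to $\tau'$ in the dihedral group $\langle\tau,\tau'\rangle$. So $\nu_\tau=2$ and $\nu_{\sigma\tau}=4$, whence $\nu_\sigma=2\nu_\Gamma$.

Consider the $\tau$-fixed point with $y=-2$, $z=-1$ and all other coordinates $0$. Its orbit has $y_0,y_1,y_2,y_3=-2,1,0,-1$, and $y_{-i}=y_i$. Since $y_3\ne y_{-2}$, it is not fixed by $\sigma$.

So the fixed set of $\Gamma$ is a proper subset of a circle. This gives $\nu_\Gamma\le1$ and $\nu_\sigma\le2$. The fixed set of $\sigma$ is nonempty, so it is a connected one-dimensional polyhedral homology manifold, that is, a circle. It must therefore equal the circle already found. This proves (9), and with it Theorem 4. ∎
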